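\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Rq}{\mathcal{R}}
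\newcommand{\Sq}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trp}{^{\mathsf{T}}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}

\newcommand{\statementA}{There is $c>0$ such that, among the $2^{n-1}$ fractions $r/s\in(0,1)$ with $\deg\Sq_{r/s}=n$, only $O(2^{(1-c)n})$ are exceptional.}
\newcommand{\statementB}{There is $c>0$ such that, for all integers $2\le s\le X$ outside a set of size $O\bigl(X\exp(-c(\log X)^{1/10})\bigr)$, only $O\bigl(\varphi(s)(\log s)^{-1/5}\bigr)$ of the $\varphi(s)$ fractions $r/s\in(0,1)$ are exceptional.}
\newcommand{\statementC}{For all primes $p\le X$ outside a set of size $O\bigl(X\exp(-c(\log X)^{1/10})\bigr)$, the polynomial $\Sq_{r/p}(q)$ is irreducible over $\Q$ for all but $O\bigl(p(\log p)^{-1/5}\bigr)$ residues $r$ modulo $p$.}
\newcommand{\statementD}{Let $a\ge2$ and let $n$ be prime to $a$.
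\begin{enumerate}
\item If $n>5a^2$ and $n\equiv\pm1\pmod a$, then $\Sq_{a/n}$ is the product of $C_{a,n}$ and an irreducible polynomial which is not cyclotomic.
\item If $n$ is sufficiently large in terms of $a$, then $\Sq_{a/n}$ is the product of a divisor of $C_{a,n}$ and an irreducible polynomial which is not cyclotomic.
\end{enumerate}}

\title[Almost all denominators of $q$-deformed rational numbers]{Irreducibility of almost all denominators\\ of $q$-deformed rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for almost every fraction $r/s$, the denominator $\Sq_{r/s}(q)$ of the $q$-deformed rational number $[r/s]_q$ becomes irreducible once the cyclotomic factors $\Phi_2,\dots,\Phi_6$ are removed.
The proportion of exceptions is exponentially small in the degree.
For almost every prime $p$, the polynomial $\Sq_{r/p}(q)$ is irreducible for all but $o(p)$ residues $r$.
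This is a density one form of a conjecture of Kogiso, Miyamoto, Ren, Wakui and Yanagawa, which Miyamoto proved for at most sixteen residues modulo each large prime.
We also extend Miyamoto's irreducibility theorem from the numerators $2,3,4,6$ to every numerator $a\ge2$.
All results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Morier-Genoud and Ovsienko \cite{MO20} attached to each rational number $r/s$ a rational function $[r/s]_q=\Rq_{r/s}(q)/\Sq_{r/s}(q)$, generalizing the $q$-integer $[n]_q=1+q+\dots+q^{n-1}$.
Throughout, fractions are in lowest terms and have $s>0$.
The \emph{denominator} $\Sq_{r/s}$ is a monic polynomial with nonnegative integer coefficients, $\Sq_{r/s}(0)=1$ and $\Sq_{r/s}(1)=s$.
It depends only on $r/s$ modulo $1$.
The zeros of these polynomials determine the unfaithful specializations of the Burau representation of the braid group on three strands \cite{MOV24}.
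In this paper we study how they factor over $\Q$.

Let $\Phi_d$ be the $d$-th cyclotomic polynomial.
Miyamoto \cite[Theorem A]{Miy26} determined when $\Phi_d$ divides $\Sq_{r/s}$, and thereby proved a conjecture of Byakuno, Ren and Yanagawa \cite{BRY26}.
In particular, by \cite[Corollary B]{Miy26},
\begin{equation}\label{eq:cyc}
\Phi_d\mid\Sq_{r/s}\quad\Longrightarrow\quad d\ge2,\quad d\mid s\quad\text{and}\quad r\equiv\pm1\pmod d.
\end{equation}
The study of the remaining factors began with a conjecture of Kogiso, Miyamoto, Ren, Wakui and Yanagawa, who checked it for $p\le739$.

\begin{conjecture}[{\cite[Conjecture 7.9]{KMRWY25}}]\label{conj}
If $p$ is prime and $p\nmid r$, then $\Sq_{r/p}$ is irreducible over $\Q$.
\end{conjecture}

Let $C_{a,n}$ be the product of the $\Phi_d$ such that $d\ge2$, $d\mid n$ and $a\equiv\pm1\pmod d$.
Miyamoto proved that $\Sq_{a/n}/C_{a,n}$ is irreducible if $a\in\{2,3,4,6\}$ and $n>5a^2$ \cite[Theorem E]{Miy26}.
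By symmetry this covers at most sixteen residues $r$ for each denominator \cite[Corollary F]{Miy26}.
The proof depends on a long gap in the coefficients of $(q-1)\Sq_{a/n}$, which a typical fraction does not provide.

Our main results treat almost all fractions.
We call $r/s$ \emph{ordinary} if
\[
\Sq_{r/s}=\Phi_2^{e_2}\Phi_3^{e_3}\Phi_4^{e_4}\Phi_5^{e_5}\Phi_6^{e_6}\,E
\]
with $e_i\ge0$ and with $E$ irreducible over $\Q$ and not cyclotomic.
Otherwise we call $r/s$ \emph{exceptional}.
We first order the fractions by the degree of $\Sq_{r/s}$.

\begin{mainthm}[Theorem~\ref{body:A}]\label{thm:A}
\statementA
\end{mainthm}

Apart from the value of $c$ this is best possible, because the number of exceptions is at least a constant times $2^{n/2}$ for large $n$ (Remark~\ref{rem:lower}).
Next we order the fractions by $s$.
Let $\varphi$ be Euler's function.

\begin{mainthm}[Theorem~\ref{body:B}]\label{thm:B}
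\statementB
\end{mainthm}

The excluded set is far smaller than the set of primes, and so Conjecture~\ref{conj} holds with density one.

\begin{maincor}[Corollary~\ref{body:C}]\label{cor:C}
\statementC
\end{maincor}

These are counting statements, and they do not decide Conjecture~\ref{conj} for a given pair $(r,p)$.
For a fixed numerator we add the following complement, whose first part contains the factorization of \cite[Theorem E]{Miy26}.
It needs only a short addition to the argument given there, together with a theorem of Schinzel.

\begin{mainthm}[Theorem~\ref{body:D}]\label{thm:D}
\statementD
\end{mainthm}

Theorems~\ref{thm:A} and~\ref{thm:B} may be compared with results on random polynomials.
For independent coefficients, irreducibility with high probability was proved by Breuillard and Varj\'u \cite{BV19} under the Riemann hypothesis for Dedekind zeta functions.
It was proved unconditionally by Bary-Soroker, Koukoulopoulos and Kozma \cite{BKK23} for many distributions, and by Kogler \cite{Kog26} for coefficients $0$ and $1$.
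Our polynomials are entries of products of random $2\times2$ matrices.
In this respect they are closer to the characteristic polynomials of random tridiagonal matrices, which Bary-Soroker, Garzoni and Sodin \cite{BGS25} treated under the same hypothesis.

Our proof does not use reduction modulo primes.
We fix a long initial part of the continued fraction and vary a short final part.
The resulting polynomials lie in a pencil, and their pairwise resultants are small.
Consequently their irreducible factors give almost orthogonal vectors for the logarithmic energy.
On the other hand, we find many tiny discs in each of which every member has exactly one zero (Proposition~\ref{prop:regular}).
These discs force the vectors to have large projections to one space of moderate dimension, so that there are few of them (Proposition~\ref{prop:count}).
Finally, a given polynomial divides only a small proportion of the members (Lemma~\ref{lem:anti}).
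The geometric model is the bound for the number of reducible members of a pencil of plane curves \cite{Ste89}, with the discs in the role of base points.

Section~\ref{sec:prelim} sets up the matrices and the two random models.
Section~\ref{sec:zeros} constructs the discs.
Section~\ref{sec:irr} contains the energy argument, the proofs of the main results and some questions.

\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive absolute constants which may change at each occurrence, and $A\asymp B$ means $cB\le A\le CB$.
Matrices carry the Euclidean operator norm.

\subsection{Words and matrices}

A \emph{word} is a finite sequence $w=(a_1,\dots,a_k)$ of positive integers, called its digits.
It has \emph{length} $k$ and \emph{weight} $|w|=a_1+\dots+a_k$.
If the regular continued fraction $[0;a_1,\dots,a_k]$ equals $r/s$, we put $K(w)=s$ and $\Sq_w=\Sq_{r/s}$, and we call $w$ exceptional if $r/s$ is.
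Each fraction in $(0,1)$ comes from exactly two words, which have the same weight.
The continuant $K$ is invariant under reversal, equals $1$ on the empty word, and satisfies
\begin{equation}\label{eq:K}
K(u)K(v)\le K(uv)\le2K(u)K(v),\qquad \lambda_0^{k-1}\le K(w)\le\prod_i(a_i+1)\le2^{|w|},
\end{equation}
where $\lambda_0=(1+\sqrt5)/2>e^{0.48}$.
Put
\[
R_q=\begin{pmatrix}q&1\\0&1\end{pmatrix},\quad S_q=\begin{pmatrix}0&-q^{-1}\\1&0\end{pmatrix},\quad L_q=R_qS_qR_q=\begin{pmatrix}q&0\\q&1\end{pmatrix}.
\]
Let $M_w(q)$ be the alternating product $L_q^{a_1}R_q^{a_2}L_q^{a_3}\cdots$, and let $(U_w,V_w)$ be its bottom row.
Its determinant is $q^{|w|}$.
Its entries have nonnegative coefficients, degree at most $|w|$, and value at most $K(w)$ at $q=1$.

\begin{lemma}\label{lem:row}
Let $w$ have length $k\ge1$.
Then $U_w$ is monic of degree $|w|$, $\deg V_w<|w|$, and $U_w$ and $V_w$ generate the unit ideal of $\Z[q]$.
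We have $U_w=q\Sq_w$ for odd $k$ and $V_w=\Sq_w$ for even $k$, and $\deg\Sq_w=|w|-1$.
\end{lemma}

\begin{proof}
Right multiplication by $L_q$ and by $R_q$ sends a row $(U,V)$ to $(q(U+V),V)$ and to $(qU,U+V)$.
Induction gives the assertions on $U_w$ and $\deg V_w$, as well as $U_w(0)=0$ and $V_w(0)=1$.
The ideal contains $V_w$ and the determinant $q^{|w|}$, hence it contains $1$.
The sum $U+V$ formed in the last multiplication has degree $|w|-1$ and constant term $1$, and its column specializes at $q=1$ to $(r,s)\trp$.
Such a column is a unit multiple of $(\Rq_{r/s},\Sq_{r/s})\trp$ over $\Z[q^{\pm1}]$, by \cite[Lemma 2.1]{Miy26} applied to $M_w$ or $M_wS_q$.
Thus this sum is $\Sq_w$.
\end{proof}

In particular exactly $2^{n-1}$ fractions in $(0,1)$ have $\deg\Sq_{r/s}=n$.
Every zero $\alpha$ of a denominator is an algebraic unit, and it satisfies $3-2\sqrt2\le|\alpha|\le3+2\sqrt2$ \cite[Section 2.3]{MOV24}.
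We only use
\begin{equation}\label{eq:annulus}
1/6<|\alpha|<6.
\end{equation}

On an arc of the unit circle we replace $M_w$ by a real matrix.
For $0\le\theta\le1$ put $\sigma=\sin(\theta/2)$ and $\beta=(1+\sqrt{1-4\sigma^2})/2$, so that $\beta>1/2$ and $\beta^2-\beta+\sigma^2=0$.
Put $P=\sm0110$ and
\[
Q=\begin{pmatrix}\cos\frac\theta2&\beta\\ \beta-1&\cos\frac\theta2\end{pmatrix},\qquad
T_a(\theta)=Q^aP=\begin{pmatrix}\beta\sigma^{-1}\sin\frac{a\theta}2&\cos\frac{a\theta}2\\ \cos\frac{a\theta}2&(\beta-1)\sigma^{-1}\sin\frac{a\theta}2\end{pmatrix}.
\]
The matrix $T_a$ is real, symmetric and analytic in $\theta$, with $\det T_a=-1$ and $T_a(0)=\sm a110$.
We put
\[
T_w=T_{a_1}\cdots T_{a_k},\qquad X_w=T_w/K(w).
\]
Then $|\det X_w|=K(w)^{-2}$, and $X_{uv}$ is $X_uX_v$ times a constant in $[1/2,1]$.

\begin{lemma}\label{lem:real}
Let $w$ be a word of length $k\ge1$.
\begin{enumerate}
\item The derivatives of $X_w$ satisfy $\|X_w^{(j)}(\theta)\|\le C|w|^j$ for $j=0,1,2$ and $0\le\theta\le1$.
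\item For $\theta$ in a compact interval $I\subset(0,1]$ we have $1+|U_w(e^{i\theta})|\asymp1+|V_w(e^{i\theta})|\asymp\|T_w(\theta)\|$, with constants depending only on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=e^{i\theta/2}$, $q=z^2$ and $G=\sm{\beta}{-i\sigma/z}{i\sigma}{\beta/z}$.
Then $\det G=\beta(2\beta-1)/z\ne0$.
Direct multiplication gives $GR_q=zQG$ and $GL_q=zPQPG$.
Hence
\[
M_w(e^{i\theta})=z^{|w|}G^{-1}YG,\qquad Y=PT_wP^{k+1}.
\]
Now (1) follows from the bounds on the degrees and coefficients of the entries of $M_w$.
Since $Y$ is real, we also obtain
\begin{align*}
|\det G|^2|U_w(e^{i\theta})|^2&=|(-i\sigma,\beta)\,Y(\beta,i\sigma)\trp|^2\\
&=\sigma^4Y_{12}^2+\beta^4Y_{21}^2+\sigma^2\beta^2(Y_{11}^2+Y_{22}^2-2\det Y).
\end{align*}
The same formula holds for $V_w$ with $YP$ in place of $Y$.
As $\det Y=\pm1$ and $\|Y\|=\|T_w\|\ge1$, this gives (2).
\end{proof}

\subsection{Random words}

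A \emph{random word} of length $k$ consists of the first $k$ partial quotients of a random point of $(0,1)$, whose law $\Prob$ is one of the following.
Under the \emph{Minkowski measure} the digits are independent and take the value $a$ with probability $2^{-a}$, and we put $\omega(w)=2^{-|w|}$.
For the \emph{Gauss measure} $dx/((1+x)\log2)$ we put $\omega(w)=K(w)^{-2}$.
Unless one is specified, all statements apply to both.

In both cases the digits form a stationary sequence, and a word has probability $\Prob(w)\asymp\omega(w)$.
Hence reversal changes $\Prob(w)$ by a bounded factor, and
\begin{equation}\label{eq:quasi}
\Prob(uv)\asymp\Prob(u)\Prob(v).
\end{equation}
In particular the subwords occupying $j$ disjoint intervals are independent up to a factor $C^j$.
Moreover
\begin{equation}\label{eq:tail}
\Prob(a_i>t)\le C/t,\qquad \Prob(J)\le C|J|^{1/2}\quad\text{for every interval }J\subset[0,1].
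\end{equation}
For the Minkowski measure the last bound holds because its distribution function is H\"older continuous with exponent $\log2/(2\log\lambda_0)>1/2$ \cite{Sal43}.

We use Breuillard's strong Tits alternative \cite[Theorem 1.1]{Bre08}, \cite{Bre11}.
It provides an absolute constant $n_0$ with the following property.
If a finite subset of $\mathrm{GL}(2,\C)$ generates a group which is not virtually solvable, then two products of at most $n_0$ of its elements and their inverses freely generate a free group.

\begin{lemma}\label{lem:anti}
Let $u$ be a word, and let $g\in\Z[q]$ be monic, irreducible and different from $\Phi_2,\dots,\Phi_6$.
For a random word $v$ of length $\ell$ we have $\Prob(g\text{ divides }\Sq_{uv})\le Ce^{-c\ell}$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a zero of $g$.
We may assume $\alpha\ne0,1$.
The group generated by $R=R_\alpha$ and $L=L_\alpha$ contains $S_\alpha$, and we claim that it is not virtually solvable.
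If $\alpha$ is a root of unity of order $d\ge7$, its projective image is the hyperbolic triangle group of type $(2,3,d)$ \cite[Theorem 3.2]{Miy26}.
Suppose that $\alpha$ is not a root of unity.
A virtually solvable group has a finite orbit in $\PP^1(\C)$, and a finite $R$-invariant set lies in $\{\infty,1/(1-\alpha)\}$.
But $S_\alpha(\infty)=0$, and $S_\alpha$ fixes $1/(1-\alpha)$ only if $\Phi_6(\alpha)=0$.
This proves the claim.

In the free subgroup given by Breuillard's theorem, the stabilizers of points of $\PP^1(\C)$ are solvable, hence amenable.
By Kesten's theorem \cite{Kes59}, the average of the two free generators and their inverses therefore has norm at most $\sqrt3/2$ on $\ell^2(\PP^1(\C))$.
Thus $\|Rf-f\|+\|Lf-f\|\ge c$ for every unit vector $f$.
Since $\|LR^2f-LRf\|=\|Rf-f\|$ and $\|L^2Rf-LRf\|\ge\|Lf-f\|-2\|Rf-f\|$, two of the vectors $LRf$, $LR^2f$, $L^2Rf$ are at distance at least $c$.
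So if a probability measure $\nu$ on words of length two gives mass at least $c$ to each of $(1,1)$, $(1,2)$ and $(2,1)$, then
\begin{equation}\label{eq:gap}
\Bigl\|\sum_{a,b}\nu(a,b)L^aR^b\Bigr\|\le1-c_1
\end{equation}
on this Hilbert space, with $c_1>0$ absolute.
The same holds with $L$ and $R$ interchanged.

To handle the dependence between digits we decouple them, following an idea of Bourgain, Kontorovich and Magee \cite[Appendix]{MOW19}.
Let $j$ be a large constant.
Write $v=x_0y_1x_1\cdots y_nx_n$, where the $y_i$ have length $2$, the words $x_1,\dots,x_n$ have length $j$, and $x_0$ has length in $[j,2j+1]$.
Euler's identity for continuants gives $|K(yxy')K(x)-K(yx)K(xy')|\le K(y)K(y')$ for all words $x,y,y'$.
By \eqref{eq:K} and induction,
\[
\omega(v)=e^{O(n2^{-j})}\,\widetilde\omega(v),\qquad\widetilde\omega(v)=\omega(x_0)\prod_{i=1}^n\frac{\omega(x_{i-1}y_ix_i)}{\omega(x_{i-1})}.
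\]
Consider the probability measure proportional to $\widetilde\omega$, conditioned on the $x_i$.
Under it the $y_i$ are independent, and their laws are comparable to $\omega$ uniformly in $j$.
By Lemma~\ref{lem:row}, $g$ divides $\Sq_{uv}$ if and only if $M_{uv}(\alpha)$ maps $z$ to $\infty$, where $z\in\{0,\infty\}$ depends only on the length of $uv$.
The conditional probability of this event is a matrix coefficient of a product of unitary operators and of $n$ operators as in \eqref{eq:gap}.
Hence $\Prob(g\text{ divides }\Sq_{uv})\le Ce^{Cn2^{-j}}(1-c_1)^n$, which suffices if $j$ is large enough.
\end{proof}

\section{Isolated zeros near the unit circle}\label{sec:zeros}

We look for angles at which $X_w$ is very small while its derivative is not.
They are built by an induction on scales, in the spirit of the theory of localization for random Schr\"odinger operators \cite{CKM87}.
We fix $\eta=1/1000$.

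\subsection{Growth at a fixed angle}

\begin{lemma}\label{lem:growth}
There is $\bar\theta\in(0,1]$ such that for every $\theta\in[0,\bar\theta]$, every unit vector $\xi\in\RR^2$ and a random word $w$ of length $k$,
\[
\Prob\bigl(\|X_w(\theta)\xi\|\le e^{-\eta k/100}\bigr)\le Ce^{-ck}.
\]
The same holds for the transpose of $X_w(\theta)$.
\end{lemma}

\begin{proof}
Put $Z_k(\theta)=\sup_\xi\Ex\|X_w(\theta)\xi\|^{-1/4}$.
By Lemma~\ref{lem:real}~(1) and the value of the determinant, $\|X_w\xi\|\ge cK(w)^{-2}$.
The function $K(w)^{1/2}$ is integrable by \eqref{eq:K}, \eqref{eq:quasi} and \eqref{eq:tail}, so $Z_k$ is finite and continuous.
By \eqref{eq:quasi} we have $Z_{j+k}\le C_0Z_jZ_k$.

The top row of $X_w(0)$ is $(1,y)$ with $y=[0;a_k,\dots,a_1]$.
Every $x$ whose expansion begins with $a_k,\dots,a_1$ satisfies $|x-y|\le K(w)^{-2}$.
Together with $\|X_w\xi\|\ge cK(w)^{-2}$, this gives $\|X_w(0)\xi\|\ge c|\xi_1+x\xi_2|$.
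Therefore
\[
Z_k(0)\le C\sup_\xi\int|\xi_1+x\xi_2|^{-1/4}\,d\Prob(x)\le C_1
\]
for all $k$, by \eqref{eq:tail}.
Choose $j$ with $2C_0C_1\le e^{\eta j/800}$, and then $\bar\theta$ with $Z_j\le2C_1$ on $[0,\bar\theta]$.
On this interval $Z_k\le Ce^{\eta k/800}$, and Markov's inequality gives the first assertion.
Transposition reverses the word, which gives the second.
\end{proof}

\subsection{Construction of dips}

We say that a word $w$ of length $N$ has a \emph{dip} at $\theta$ if
\[
|w|\le e^{\eta N},\qquad\|X_w(\theta)\|\le e^{-N/4},\qquad\|X_w'(\theta)\|\ge e^{-\eta N}.
\]
A pair of words $(u,v)$ is \emph{admissible} for this dip if
\[
|u|,|v|\le e^{\eta N},\qquad\|X_u(\theta)X_w'(\theta)X_v(\theta)\|\ge e^{-2\eta N}.
\]
In that case, for large $N$, the product rule and Lemma~\ref{lem:real}~(1) give
\begin{equation}\label{eq:adm}
\|X_{uwv}(\theta)\|\le Ce^{-N/4},\qquad\|X_{uwv}'(\theta)\|\ge ce^{-2\eta N}.
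\end{equation}
Suppose that $\theta\le\bar\theta$ and that $uwv$ is a random word conditioned on $w$, where $u$ and $v$ have prescribed lengths in $[N,30N]$.
Two applications of Lemma~\ref{lem:growth}, together with \eqref{eq:quasi} and \eqref{eq:tail}, show that
\begin{equation}\label{eq:admprob}
\Prob\bigl((u,v)\text{ is not admissible}\bigm|w\bigr)\le Ce^{-cN}.
\end{equation}

\begin{lemma}\label{lem:seed}
There are an integer $b\ge1$ and $\theta_*\in(0,\bar\theta/2)$ such that the word $(1,\dots,1,b,1,\dots,1)$, with $j$ digits $1$ on each side, has a dip at $\theta_*$ for all large $j$.
\end{lemma}

\begin{proof}
Near $\theta=0$ the matrix $T_1(\theta)$ has eigenvalues $\lambda(\theta)$ and $-1/\lambda(\theta)$ with $\lambda(0)=\lambda_0$.
Let $\xi(\theta)$ be an analytic unit eigenvector for $\lambda(\theta)$, and put $f_b=\xi\trp T_b\xi$.
As $b\to\infty$, the function $b^{-1}f_b(x/b)$ tends to $2\xi_1(0)^2x^{-1}\sin(x/2)$ uniformly for complex $x$ near $2\pi$, and $\xi_1(0)\ne0$.
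Hence for large $b$ the function $f_b$ has a simple real zero $\theta_*\sim2\pi/b$.
Fix $b$ so large that $\theta_*<\bar\theta/2$ and $\lambda(\theta_*)\ge\lambda_0e^{-\eta/2}$.

For the word $w$ in the statement, the spectral decomposition of $T_1$ gives $T_w=\lambda^{2j}f_b\,\xi\xi\trp+E_j$, where $E_j(\theta_*)$ and $E_j'(\theta_*)$ are bounded in $j$.
Since $K(w)\asymp\lambda_0^{2j}$, we get $\|X_w(\theta_*)\|\le C\lambda_0^{-2j}$ and $\|X_w'(\theta_*)\|\ge ce^{-\eta j}$ for large $j$.
As $w$ has length $2j+1$ and weight $2j+b$, the lemma follows.
\end{proof}

From now on $I=[\theta_*/2,2\theta_*]$ and $I'=[2\theta_*/3,3\theta_*/2]$.

\begin{lemma}\label{lem:extend}
Let $N$ be large, and let $u,w,v$ be words of length $N$.
If $w$ has a dip at $\theta\in I$ and $(u,v)$ is admissible, then $uwv$ has a dip at some $\theta'$ with $|\theta'-\theta|\le e^{-N/5}$.
\end{lemma}

\begin{proof}
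The matrix $Y=X_uX_wX_v$ is $X_{uwv}$ times a constant in $[1,4]$.
By \eqref{eq:adm}, one of its entries $y=AX_wB$ satisfies $|y(\theta)|\le Ce^{-N/4}$ and $|y'(\theta)|\ge ce^{-2\eta N}$.
Here $A$ is a row of $X_u$ and $B$ is a column of $X_v$.
The function $y$ is real and $|y''|\le Ce^{2\eta N}$.
So $y$ has a zero $\theta'$ with
\[
|\theta'-\theta|\le Ce^{(2\eta-1/4)N},\qquad|y'(\theta')|\ge ce^{-2\eta N}.
\]
We now evaluate everything at $\theta'$.
Lemma~\ref{lem:real}~(1) gives $\|X_w\|\le Ce^{(3\eta-1/4)N}$ and $|y'|\le Ce^{\eta N}(\|A\|\|B\|+\|X_w\|)$.
Since $A$ and $B$ are bounded, it follows that $\|A\|,\|B\|\ge ce^{-3\eta N}$.

The other row of $X_u$ is the sum of a bounded vector parallel to $A$ and an orthogonal vector of norm $|\det X_u|/\|A\|$.
The other column of $X_v$ decomposes in the same way.
Both determinants are at most $Ce^{-0.96N}$ in absolute value by \eqref{eq:K}.
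Since $AX_wB=0$, we conclude that
\[
\|Y\|\le C\|X_w\|\Bigl(\frac{|\det X_u|}{\|A\|}+\frac{|\det X_v|}{\|B\|}\Bigr)\le Ce^{(6\eta-1/4-0.96)N}\le e^{-3N/4}.
\]
Finally $\|X_{uwv}'(\theta')\|\ge e^{-3\eta N}$ and $|uwv|\le e^{3\eta N}$ for large $N$.
\end{proof}

\begin{lemma}\label{lem:many}
For each large $k$ there is $N\in(k/30,k/10]$ such that a random word $u$ of length $k$ has the following property with probability at least $1-Ce^{-ck}$.
We have $|u|\le3e^{\eta N}$, and there are at least $ck$ points $\theta\in I'$, at mutual distances at least $e^{-\eta N}$, for which
\[
\|X_u(\theta)\|\le Ce^{-N/4},\qquad\|X_u'(\theta)\|\ge ce^{-2\eta N}.
\]
\end{lemma}

\begin{proof}
Let $w_0$ be a word from Lemma~\ref{lem:seed} whose length $N_0$ is a large constant, and put $p=\Prob(w_0)$.
Until $N_0$ is fixed, the constants below do not depend on it.
Put $N_i=3^iN_0$, let $n$ be maximal with $10N_n\le k$, and put $N=N_n$.
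Cut $u$ into consecutive blocks of length $N_0$, ignoring a final remainder.
Let $W_i(t)$ be the word formed by the $3^i$ blocks centered at the $t$-th block.
We consider the $3^n$ indices $t$ with $4\cdot3^n<t\le5\cdot3^n$.

Call $t$ \emph{marked} if $W_0(t)=w_0$, and then put $\theta_0(t)=\theta_*$.
Suppose that $i<n$, that a dip $\theta_i(t)$ of $W_i(t)$ has been defined, and that the two outer thirds of $W_{i+1}(t)$ are admissible for it.
Then we let $\theta_{i+1}(t)$ be a dip given by Lemma~\ref{lem:extend}, selected by a fixed rule.
Thus $W_i(t)$ determines whether $\theta_i(t)$ is defined and what its value is.
For large $N_0$ we have
\begin{equation}\label{eq:drift}
|\theta_j(t)-\theta_i(t)|\le2e^{-N_i/5}\qquad(j\ge i),
\end{equation}
and all these points lie in $I'$.

We say that $t$ \emph{fails at level} $i<n$ if $\theta_i(t)$ is defined and either $\theta_{i+1}(t)$ is not, or
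\[
\|X_{W_i(t')}(\theta_i(t))\|<e^{-\eta N_i}\quad\text{for some integer $t'$ with }3^i\le|t'-t|<3^{i+1}.
\]
This event depends only on $W_{i+2}(t)$, and the words $W_i(t')$ in it do not overlap $W_i(t)$.
Condition on $W_i(t)$ and apply \eqref{eq:admprob} and Lemma~\ref{lem:growth}.
Since only marked indices can fail, the event has probability at most $Cpe^{-c_2N_i}$.

Given the preceding blocks, each $t$ is marked with probability at least $4c_3p$, by \eqref{eq:quasi}.
By comparison with a binomial distribution, at least $3c_3p3^n$ indices are marked outside an event of probability $\exp(-cp3^n)$.
Let $f$ be the number of indices which fail at some level.
By the Vitali covering lemma there is a family of failures $(t,i)$ whose intervals $W_{i+2}(t)$ are disjoint and for which $f\le27\sum3^i$.
Summing over all possible disjoint families and using \eqref{eq:quasi}, we obtain
\[
\Ex\,e^f\le\Bigl(1+Cp\sum_{i\ge0}e^{(27-c_2N_0)3^i}\Bigr)^{3^n}\le\exp(c_3p3^n)
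\]
if $N_0$ is large.
Hence $f\le2c_3p3^n$ outside an event of probability $\exp(-c_3p3^n)$.
This leaves at least $c_3p3^n$ marked indices which never fail.

Let $t\ne t'$ be two of them, with $3^i\le|t-t'|<3^{i+1}$, so that $i<n$.
The norm of $X_{W_i(t')}$ is at least $e^{-\eta N_i}$ at $\theta_i(t)$ and at most $e^{-N_i/4}$ at $\theta_i(t')$.
Its derivative is bounded by $Ce^{\eta N_i}$, whence $|\theta_i(t)-\theta_i(t')|\ge ce^{-2\eta N_i}$.
For large $N_0$, \eqref{eq:drift} gives $|\theta_n(t)-\theta_n(t')|\ge e^{-3\eta N_i}\ge e^{-\eta N}$.

We now fix $N_0$, so that $p3^n\asymp k$.
Write $u=u'W_n(t)u''$.
The lengths of $u'$ and $u''$ lie in $[N,30N]$.
By \eqref{eq:admprob}, outside an event of probability $Cke^{-cN}$, the pair $(u',u'')$ is admissible for every $t$ for which $\theta_n(t)$ is defined.
The lemma follows from \eqref{eq:adm}.
\end{proof}

\subsection{From dips to zeros}

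Let $c_*,\tau\in(0,1)$ be small constants.
For large $k$, with $N$ as in Lemma~\ref{lem:many}, put
\[
m=\lceil c_*k\rceil,\qquad\rho_1=e^{-N/5},\qquad\rho_2=e^{-N/100}.
\]
We call a word $u$ of length $k$ \emph{regular} if there are points $z_1,\dots,z_m\in\{e^{i\theta}\mid\theta\in I\}$ with the following properties.
The discs $|z-z_j|<\rho_2$ are pairwise disjoint.
Each of the polynomials
\begin{equation}\label{eq:family}
\Sq_{uv}\quad(|v|\le c_*k),\qquad U_u+tV_u\quad(t\in\C,\ |t|=\tau)
\end{equation}
has exactly one zero $z$ in each of these discs, counted with multiplicity, and this zero satisfies $|z-z_j|<\rho_1$.

\begin{proposition}\label{prop:regular}
For suitable $c_*$ and $\tau$, a random word of length $k$ is regular with probability at least $1-Ce^{-ck}$.
\end{proposition}

\begin{proof}
Let $u$ be as in Lemma~\ref{lem:many}.
If $c_*$ is small, that lemma provides $m$ angles, and the corresponding discs are disjoint.
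Let $\theta$ be one of the angles and $z_j=e^{i\theta}$.
Take a polynomial in \eqref{eq:family}, put $w=uv$ or $w=u$ accordingly, and let $F$ be the polynomial divided by $K(w)$.

For small $c_*$ we have $K(v)\le2^{|v|}\le e^{\eta N}$, and thus $\|X_v^{-1}\|\le Ce^{2\eta N}$.
It follows that
\[
\|X_w(\theta)\|\le Ce^{-N/4},\qquad\|X_w'(\theta)\|\ge ce^{-4\eta N},\qquad\|X_w''\|\le Ce^{2\eta N}.
\]
With $\eps=e^{-7\eta N}$, Taylor's formula gives $\|X_w(\theta+\eps)\|\ge c\eps e^{-4\eta N}$.
If $\tau$ is small, Lemmas~\ref{lem:row} and~\ref{lem:real}~(2) show that $|F(e^{ix})|+K(w)^{-1}\asymp\|X_w(x)\|$ for $x\in I$.
Since $K(w)\ge e^N$, we obtain
\[
|F(z_j)|\le Ce^{-N/4},\qquad|F(z_je^{i\eps})|\ge c\eps e^{-4\eta N}.
\]
The degree of $F$ is at most $4e^{\eta N}$, and the absolute values of its coefficients have sum at most $2$.
So $|F''|\le Ce^{2\eta N}$ on $|z|\le1+\eps$.
Taylor's formula now yields $|F'(z_j)|\ge ce^{-4\eta N}$.
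It also shows that $|F(z)-F'(z_j)(z-z_j)|<|F'(z_j)(z-z_j)|$ on both circles $|z-z_j|=\rho_1$ and $|z-z_j|=\rho_2$.
Rouch\'e's theorem completes the proof.
\end{proof}

\section{Irreducibility of the denominators}\label{sec:irr}

\subsection{Counting factors}

The next lemma is a variant of the bounds of Welch \cite{Wel74} and Alon \cite{Alo09} for almost orthogonal vectors.
Only the projections are required to lie in a space of bounded dimension.

\begin{lemma}\label{lem:vectors}
Let $0<\delta\le1/5$.
Let $y_1,\dots,y_n$ be vectors in a real inner product space with $\|y_i\|^2\le B$ and $|\langle y_i,y_j\rangle|\le\delta$ for $i\ne j$.
Suppose that their orthogonal projections $x_i$ to some subspace of dimension $m$ are unit vectors.
Then $n\le2B\,\delta^{-2-48\delta^2m}$.
\end{lemma}

\begin{proof}
Put $p=\lceil24\delta^2m\rceil\le m$ and $t_{ij}=\langle x_i,x_j\rangle$.
Define $\rho>0$ by $\rho^{2p}=n^{-2}\sum_{i,j}t_{ij}^{2p}$.
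The matrix $(t_{ij}^p)$ is the Gram matrix of the symmetric tensors $x_i^{\otimes p}$.
It has trace $n$ and rank at most $\binom{m+p-1}p\le(6m/p)^p\le(2\delta)^{-2p}$.
The Cauchy--Schwarz inequality for its eigenvalues gives $\rho\ge2\delta$.

The matrices $(\langle y_i,y_j\rangle-t_{ij})$ and $(t_{ij}^{2p-1})$ are positive semidefinite, so the trace of their product is nonnegative.
With H\"older's inequality this yields
\[
\rho^{2p}\le\frac1{n^2}\sum_{i,j}t_{ij}^{2p-1}\langle y_i,y_j\rangle\le\frac Bn+\delta\rho^{2p-1}\le\frac Bn+\frac{\rho^{2p}}2.
\]
Hence $n\le2B\rho^{-2p}\le2B\delta^{-2p}$.
\end{proof}

For compactly supported real measures on $\C$ with continuous logarithmic potentials put
\[
\mathcal I(\nu,\nu')=\iint\log|z-z'|\,d\nu(z)\,d\nu'(z').
\]
On such measures of total mass zero, $\langle\nu,\nu'\rangle=-\mathcal I(\nu,\nu')$ is an inner product \cite[Lemma I.1.8]{ST97}.
Let $\kappa(z,\rho)$ be the uniform probability measure on the circle with center $z$ and radius $\rho$.
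Its potential at $z'$ is $\log\max(|z-z'|,\rho)$.
Below we spread the zeros of a polynomial over small circles and bound the energy by the discriminant.
This device comes from the theory of equidistribution of points of small height \cite{FR06}.

\begin{proposition}\label{prop:count}
There is $\eps_0>0$ with the following property.
Let $u$ be a regular word of large length $k$, let $h\ge1$, and suppose that $h|u|/k^2\le\eps\le\eps_0$.
Then at most
\[
|u|^C\exp\bigl(C\eps^2\log(1/\eps)\,k\bigr)
\]
monic irreducible polynomials in $\Z[q]$ of degree at most $2|u|/3$ divide some $\Sq_{uv}$ with $|v|\le h$.
\end{proposition}

\begin{proof}
Put $d=|u|\ge k$ and $(U,V)=(U_u,V_u)$.
We take $\eps_0\le\min(c_*,1/3)$, so that $h\le\eps k\le c_*k$.
It suffices to count the polynomials $g$ of one degree $D\le2d/3$.
Order the words $v$ of weight at most $h$, and let $v_g$ be the first for which $g$ divides $\Sq_{uv}$.
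Each $\Sq_{uv}$ has degree less than $2d$.
At the cost of a factor $2d$, we may therefore restrict to a set $\mathcal G$ on which $g\mapsto v_g$ is injective.

\emph{Step 1: a reference measure.}
Let $\mu$ be the average over $|t|=\tau$ of the counting measure of the zeros of the monic polynomial $U+tV$.
It has mass $d$.
By Jensen's formula its potential is the continuous function
\[
\psi=\log\max(|U|,\tau|V|).
\]
By Lemma~\ref{lem:row}, $V$ is a unit of $\Z[t][q]/(U+tV)$, so its norm to $\Z[t]$ is $\pm1$.
In other words, the product of the values of $V$ at the zeros of $U+tV$ is $\pm1$.
At these zeros $\psi=\log(\tau|V|)$, and hence $\mathcal I(\mu,\mu)=d\log\tau$.

\emph{Step 2: the vector attached to a factor.}
Write $M_{uv}=M_uB_v$, and let $\alpha$ run over the zeros of $g\in\mathcal G$.
By \eqref{eq:annulus},
\[
\|B_v(\alpha)^{\pm1}\|\le e^{Ch}\quad(|v|\le h),\qquad\|M_u(\alpha)^{\pm1}\|\le e^{Cd}.
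\]
One entry of the row $(U,V)B_{v_g}$ is divisible by $g$.
Let $H\in\Z[q]$ be the other.
Then $H(\alpha)$ is an algebraic unit, because $\det M_{uv_g}(\alpha)$ is one.
The bounds above give $\psi(\alpha)=\log|H(\alpha)|+O(h)$ and $\psi(\alpha)\ge-Cd$.
In particular $\sum_\alpha\psi(\alpha)=O(hD)$.

On $|z|\le7$ we have $|U'|,|V'|\le e^{Cd}$.
Put $\rho_0=e^{-C_1d}$ with a large constant $C_1$.
Then $\rho_0\le\rho_1$, and $|\psi(z)-\psi(\alpha)|\le1$ for $|z-\alpha|\le\rho_0$.
Define
\[
\sigma_g=\sum_\alpha\kappa(\alpha,\rho_0),\qquad\nu_g=\sigma_g-\frac Dd\,\mu.
\]
The measure $\nu_g$ has total mass zero, and $\mathcal I(\sigma_g,\mu)=O(hD)$.
Thus for all $g,g'\in\mathcal G$,
\begin{equation}\label{eq:inner}
\langle\nu_g,\nu_{g'}\rangle=-\mathcal I(\sigma_g,\sigma_{g'})+O(hD^2/d).
\end{equation}

\emph{Step 3: almost orthogonality.}
The number $\mathcal I(\kappa(\alpha,\rho_0),\kappa(\alpha',\rho_0))$ is at least $\log\max(|\alpha-\alpha'|,\rho_0)$.
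It equals $\log|\alpha-\alpha'|$ if $|\alpha-\alpha'|\ge2\rho_0$, and it is negative otherwise.
Hence
\[
\mathcal I(\sigma_g,\sigma_g)\ge D\log\rho_0+\log|\disc g|\ge-CdD,
\]
and for $g'\ne g$,
\begin{equation}\label{eq:res}
0\le\log|\Res(g,g')|\le\mathcal I(\sigma_g,\sigma_{g'})\le\log|\Res(g,g')|+\sum_\alpha x(\alpha).
\end{equation}
Here $x(\alpha)$ is the sum of $\log(1/|\alpha-\alpha'|)$ over the zeros $\alpha'$ of $g'$ with $|\alpha-\alpha'|<2\rho_0$.

To bound $\mathcal I(\sigma_g,\sigma_{g'})$ from above we may assume that $v'=v_{g'}$ precedes $v_g$.
Then $g$ does not divide $\Sq_{uv'}$.
We have $\Sq_{uv'}(\alpha)=H(\alpha)\Delta(\alpha)$, where $\Delta\in\Z[q^{\pm1}]$ is an entry of $B_{v_g}^{-1}B_{v'}$, possibly divided by $q$.
Thus $|\Delta(\alpha)|\le e^{Ch}$, and
\[
1\le|\Res(g,g')|\le|\Res(g,\Sq_{uv'})|=\prod_\alpha|\Delta(\alpha)|\le e^{ChD}.
\]
These inequalities also give $\sum_\alpha\log^+(1/|\Delta(\alpha)|)\le ChD$.
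By \eqref{eq:annulus} we have $|\Sq_{uv'}(\alpha)|\le12^{2d}e^{-x(\alpha)}$, while $|H(\alpha)|\ge e^{-Cd}$.
Therefore
\[
x(\alpha)\le C_2d+\log^+(1/|\Delta(\alpha)|),
\]
with $C_2$ independent of $C_1$.
If $C_1$ is large, then $x(\alpha)$ is either $0$ or at least $2C_2d$.
In both cases $x(\alpha)\le2\log^+(1/|\Delta(\alpha)|)$.
So the right-hand side of \eqref{eq:res} is at most $ChD$.
With \eqref{eq:inner} we arrive at
\begin{equation}\label{eq:gram}
\|\nu_g\|^2\le CdD,\qquad-ChD\le\langle\nu_g,\nu_{g'}\rangle\le ChD^2/d\quad(g\ne g').
\end{equation}

\emph{Step 4: projection.}
Let $z_1,\dots,z_m$ be as in the definition of regularity.
Put
\[
\pi_j=\kappa(z_j,2\rho_1)-\kappa(z_j,\rho_2/2),\qquad\Lambda=\log\frac{\rho_2}{4\rho_1}\asymp k.
\]
The potential of $\pi_j$ equals $-\Lambda$ on $|z-z_j|\le2\rho_1$ and vanishes on $|z-z_j|\ge\rho_2/2$.
Hence the $\pi_j$ are orthogonal and $\|\pi_j\|^2=\Lambda$.
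Let $J_g$ be the set of $j$ such that $g$ has a zero in $|z-z_j|<\rho_1$.
Regularity gives the exact formula
\begin{equation}\label{eq:coord}
\langle\nu_g,\pi_j\rangle=\Lambda\bigl(\mathbf 1_{J_g}(j)-D/d\bigr).
\end{equation}

Suppose that $n_1\ge1$ elements of $\mathcal G$ satisfy $\#J_g<Dm/(2d)$.
Apply the Cauchy--Schwarz inequality to the sum of their vectors $\nu_g$ and to $\sum_j\pi_j$.
By \eqref{eq:gram} and \eqref{eq:coord},
\[
\Bigl(\frac{n_1\Lambda Dm}{2d}\Bigr)^2\le Cm\Lambda\Bigl(n_1dD+\frac{n_1^2hD^2}d\Bigr),
\qquad\text{so}\qquad m\Lambda\le\frac{Cd^3}{n_1}+Chd.
\]
Since $m\Lambda\asymp k^2$ and $hd\le\eps_0k^2$, a small $\eps_0$ forces $n_1\le Cd^3$.

For every other $g\in\mathcal G$, the projection of $\nu_g$ to the span of the $\pi_j$ has squared norm at least
\[
\Lambda\,\#J_g\,(1-D/d)^2\ge ck^2D/d.
\]
Rescale these $\nu_g$ so that their projections are unit vectors.
By \eqref{eq:gram}, Lemma~\ref{lem:vectors} applies with $B=Cd^2$ and $\delta=C\eps$, provided that $\eps_0$ is small.
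Since $\eps\ge1/k$ and $m\le k$, it gives the required bound.
\end{proof}

\subsection{Almost all fractions}

\begin{proposition}\label{prop:main}
Let $k$ be large, let $\ell,h\ge1$ and $d\ge k$, and suppose that $\eps=hd/k^2\le\eps_0$.
Let $uv$ be a random word in which $u$ has length $k$ and $v$ has length $\ell$.
Then
\[
\Prob\bigl(|u|\le d,\ |v|\le h,\ uv\text{ is exceptional}\bigr)\le Ce^{-ck}+d^C\exp\bigl(C\eps^2\log(1/\eps)\,k-c\ell\bigr).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:regular} and \eqref{eq:quasi} we may fix a regular word $u$ with $|u|\le d$.
Let $|v|\le h$, and let $E$ be what remains of $\Sq_{uv}$ after all factors $\Phi_2,\dots,\Phi_6$ are removed.
Then $E$ is not constant, since $\Sq_{uv}$ has a zero close to $z_1$ and $I\subset(0,1)$.
If $uv$ is exceptional, then $E$ is cyclotomic or reducible.
There are $O(d^2)$ cyclotomic polynomials of degree at most $2d$.
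If $E$ is reducible, it has an irreducible factor of degree at most $(|u|+h)/2\le2|u|/3$.
By Proposition~\ref{prop:count}, in either case $\Sq_{uv}$ is divisible by a member of a list of at most $d^C\exp(C\eps^2\log(1/\eps)k)$ irreducible polynomials other than $\Phi_2,\dots,\Phi_6$.
The list does not depend on $v$, and we apply Lemma~\ref{lem:anti} to each member.
\end{proof}

\begin{theorem}\label{body:A}
\statementA
\end{theorem}

\begin{proof}
We use the Minkowski measure.
Let $\gamma>0$ be a small constant, and write a large length $j$ as $k+\ell$ with $\ell=\lfloor\gamma j\rfloor$.
Take $d=3k$ and $h=3\ell$, so that $\eps=9\ell/k$.
The exponent in Proposition~\ref{prop:main} is $(9C\eps\log(1/\eps)-c)\ell$, which is at most $-c\ell/2$ if $\gamma$ is small.
The digits are independent geometric variables with mean $2$, so the events $|u|>3k$ and $|v|>3\ell$ have exponentially small probability.
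Hence a random word of length $j$ is exceptional with probability at most $Ce^{-cj}$.

By Lemma~\ref{lem:row} we have to count exceptional words of weight $n+1$.
Each has probability $2^{-n-1}$, so at most $C2^ne^{-cj}$ of them have length $j$.
We sum this over $j\ge n/4$.
The number of words of weight $n+1$ and smaller length is at most $\sum_{i\le n/4}\binom ni\le2^{0.82n}$.
\end{proof}

\begin{remark}\label{rem:lower}
Let $n$ be large, and let $w$ be a word of odd length and weight $\lfloor n/2\rfloor-4$, with fraction $r/s$.
The lower left entry of $M_wR_q^bM_w^{-1}$ is $q^{-|w|}[b]_qU_w\cdot((q-1)V_w-U_w)$.
Up to a unit, this is the denominator attached to $x=r/s-1/(bs^2)$.
It has degree $n$ for some $b\ge7$, and then $x$ is exceptional because of the factor $\Phi_b$.
Moreover $x$ determines $r/s$, which is its convergent of weight $|w|$.
Thus Theorem~\ref{body:A} has at least $c2^{n/2}$ exceptions.
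\end{remark}

For a fixed $s$ we need to control the large digits.
Let $\sigma_1(s)$ be the sum of the divisors of $s$.

\begin{lemma}\label{lem:digits}
Let $s,Y\ge2$ and $t\ge1$.
The number of pairs $(w,i)$ with $w=(a_1,\dots,a_k)$, $K(w)=s$, $a_i\ge t$ and $K(a_1,\dots,a_{i-1})\le Y$ is $O(\sigma_1(s)t^{-1}\log Y)$.
\end{lemma}

\begin{proof}
Let $r/s$ be the fraction of $w$, and put $x=K(a_1,\dots,a_{i-1})$ and $y=K(a_{i+1},\dots,a_k)$.
Then $txy\le s$ by \eqref{eq:K}, and $xr\equiv\pm y\pmod s$ by the standard formula for the error of a convergent.
The pair $(r,x)$ determines $(w,i)$ up to a bounded number of choices.
If $e=\gcd(x,s)$, then $e\mid y$, and given $x$ and $y$ there are at most $2e$ values of $r$.
Writing $x=ex'$, we find that the number of pairs is at most
\[
C\sum_{e\mid s}\ \sum_{x'\le Y}e\cdot\frac s{te^2x'}\le\frac{C\sigma_1(s)\log Y}t.\qedhere
\]
\end{proof}

\begin{theorem}\label{body:B}
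\statementB
\end{theorem}

\begin{proof}
By a dyadic decomposition of $[\sqrt X,X]$ it suffices to treat $X/2<s\le X$ with $X$ large.
Put
\[
y=\log X,\qquad\ell=\lfloor y^{1/10}\rfloor,\qquad d=y^{11/9},\qquad h=\ell y^{2/9}.
\]
Call a word $w$ with $K(w)=s$ \emph{moderate} if $|w|\le d$ and its last $\ell$ digits have sum at most $h$.

By Lemma~\ref{lem:digits} with $Y=s$, only $O(\sigma_1(s)y^{-2/9})$ words with $K(w)=s$ have a digit larger than $d$.
The others have length between $cy/\log y$ and $Cy$, by \eqref{eq:K}.
Summing Lemma~\ref{lem:digits} over the integers $t\le d$ shows that their total weight is $O(\sigma_1(s)y\log y)$.
With $Y=(d+1)^\ell$ it shows that the total of their first $\ell$ digits is $O(\sigma_1(s)\ell\log^2y)$.
By reversal the same holds for their last $\ell$ digits.
Hence $O(\sigma_1(s)y^{-2/9}\log^2y)$ words are not moderate.
Since $\sigma_1(s)\le C\varphi(s)\log^2y$, this is $O(\varphi(s)y^{-1/5})$ for every $s$.

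We apply Proposition~\ref{prop:main} with the Gauss measure to each length $k+\ell$ in the range above.
Then $\eps=hd/k^2=o(1)$ and
\[
\eps^2\log(1/\eps)\,k\le C\ell^2y^{-1/9}\log^4y=o(\ell).
\]
Every word with $K(w)\le X$ has probability at least $cX^{-2}$.
Therefore there are $O(X^2e^{-2c_4\ell})$ moderate exceptional words with $X/2<K(w)\le X$, for some $c_4>0$.
Apart from $O(Xe^{-c_4\ell})$ values of $s$, at most $Xe^{-c_4\ell}=O(\varphi(s)y^{-1/5})$ of them have $K(w)=s$.
\end{proof}

\begin{corollary}\label{body:C}
\statementC
\end{corollary}

\begin{proof}
For $p\ge7$ none of $\Phi_2,\dots,\Phi_6$ divides $\Sq_{r/p}$, by \eqref{eq:cyc}.
So $\Sq_{r/p}$ is irreducible whenever $r/p$ is ordinary, and Theorem~\ref{body:B} applies.
\end{proof}

\subsection{Fixed numerators}

For a polynomial $f$ put $f^*(q)=f(q^{-1})$ and $f^\vee=q^{\deg f}f^*$.
We use Schinzel's theorem in the following form \cite[Theorem 1.2 and Corollary 1.3]{SSS}.
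Let $J,A\in\Z[q]$ be monic and coprime, with nonzero constant terms and different degrees.
Suppose that $A/J$ is not a constant times a $p$-th power in $\Q(q)$ for any prime $p$.
Then for all large $N$ the polynomial $q^NJ-A$, deprived of its cyclotomic factors, is irreducible.

\begin{theorem}\label{body:D}
\statementD
\end{theorem}

\begin{proof}
Write $n=a(N+1)-b$ with $1\le b<a$, and put $A=\Rq_{a/b}$ and $J=q\Rq_{a/b}+(1-q)\Sq_{a/b}$.
By \cite[Lemma 4.1 and its proof]{Miy26},
\[
F:=q^NJ-A=(q-1)\Rq_{n/a},\qquad\Sq_{a/n}=\Rq_{n/a}^\vee.
\]

(1) Here $A=[a]_q$ and $N\ge5a$.
Let $G\in\Z[q]$ satisfy $\deg G=\deg F$, $G(0)\ne0$ and $GG^\vee=FF^\vee$.
By \cite[Lemma 4.3]{Miy26}, which holds for every $a\ge2$, we can write $G=G_0+q^{N+a}G_1^*$.
Here $G_0,G_1\in\Z[q]$ have degree less than $2a$ and nonzero constant terms, and $G_0G_1=-AJ^\vee$.
For $n\equiv\pm1\pmod a$, the proof of \cite[Theorem E]{Miy26} uses the restriction on $a$ only to deduce that $G_0$ is $\pm A$ or $\pm J^\vee$.
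We prove this for every $a$.

In
\[
GG^*=q^{-N-a}G_0G_1+(G_0G_0^*+G_1G_1^*)+q^{N+a}G_0^*G_1^*
\]
the three summands occupy disjoint ranges of degrees, and the same ranges serve for $FF^*$.
Comparing the middle summands, as in \cite[Section 4]{SSS}, gives $G_0G_0^*+G_1G_1^*=AA^*+JJ^*$.
We also have $G_0G_0^*\cdot G_1G_1^*=AA^*\cdot JJ^*$.
So $G_iG_i^*=AA^*$ for $i=0$ or $i=1$.
All irreducible factors of $A=[a]_q$ are palindromic, whence $G_i=\pm A$.
Thus $G_0$ is $\pm A$ or $\pm J^\vee$.

(2) The polynomial $A$ is monic, coprime to $\Sq_{a/b}$ and of larger degree \cite{MO20}.
Hence $J$ is monic of degree $\deg A+1$.
It is coprime to $A$ because $A(1)\ne0$, and $A(0)=J(0)=1$.
Two coprime polynomials of consecutive degrees cannot have a constant times a $p$-th power as their quotient.
Therefore Schinzel's theorem applies to each of the finitely many $b$.
By \eqref{eq:cyc}, every cyclotomic factor of $\Sq_{a/n}$ divides $C_{a,n}$, so only finitely many roots of unity $\zeta$ can occur.
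If $F(\zeta)=0$, then $J(\zeta)\ne0$ and $F'(\zeta)=N\zeta^{N-1}J(\zeta)+O_a(1)$.
Hence these zeros are simple for large $N$.
\end{proof}

\subsection{Further questions}

Changing the end of a continued fraction changes its denominator.
This is why our method has to average over $s$, and it leaves the following question unanswered.

\begin{question}
Does the proportion of residues $r$ for which $\Sq_{r/p}$ is irreducible tend to $1$ as $p$ runs through all primes?
\end{question}

The logarithmic saving in Theorem~\ref{body:B} is caused by the words with unusually large digits, for which Proposition~\ref{prop:main} is too weak.

\begin{question}
Is the number of exceptional fractions $r/s\in(0,1)$ with $s\le X$ at most $O(X^{2-c})$ for some $c>0$?
\end{question}

\end{document}
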